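\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\etal}{et~al.}
\newcommand{\hyp}[1]{\begin{center}\begin{minipage}{0.86\textwidth}\em #1\end{minipage}\end{center}}

\title{Exact Bottleneck Bounded-Degree Spanning Tree Ratios\\ in High-Dimensional Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a degree bound can lengthen the longest edge of a Euclidean spanning tree when the dimension is unrestricted. Let $\beta_K^\infty$ be the supremum, over finite point sets in all Euclidean spaces, of the optimal bottleneck of a degree-$K$ spanning tree divided by that of an unconstrained spanning tree. The triangle inequality gives $\beta_2^\infty\leqslant 3$, and $\beta_K^\infty\leqslant 2$ for $K\geqslant3$. Biniaz (2019) proved better bounds in the plane and raised the problem in higher dimensions. We prove that
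\[
\beta_K^\infty=\sqrt{2+\frac{2}{K-2}}\qquad\text{for every }K\geqslant 3.
\]
For $K\geqslant4$ this value is attained in dimension $K+O(\log K)$. For $K=3$ it equals the metric bound $2$, and the convergence to $2$ is doubly exponential in the dimension. In contrast, $\beta_2^\infty\leqslant2.99$.

By using a different lower bound on the optimum, we also obtain a $1.941$-approximation algorithm for bottleneck degree-3 spanning trees in every dimension. Finally, we show that the degree-$K$ problem in $\mathbb R^K$ is NP-hard to approximate within any factor below $\sqrt{2+2/K}$.
\end{abstract}

\section{Introduction}

A bottleneck spanning tree (BST) of a point set is a spanning tree whose longest edge is as short as possible. Every minimum spanning tree (MST) is a BST. In a communication network the longest edge determines the range that the nodes need, while the degree of a node determines its load. Keeping both small becomes harder as the dimension grows: the MST can be chosen with degree at most 5 in the plane~\cite{MS}, but in $\mathbb R^d$ it may need degree exponential in $d$.

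A \emph{degree-$K$ tree} is a tree of maximum degree at most $K$. For a finite set $P$ of at least two points, let $b(P)$ be the largest edge-length of a BST, and let $b_K(P)$ be the smallest possible largest edge-length of a degree-$K$ spanning tree. Define
\[
\beta_K^d=\sup_{P\subset\mathbb R^d}\frac{b_K(P)}{b(P)}
\qquad\text{and}\qquad
\beta_K^\infty=\sup_d\beta_K^d .
\]
These ratios measure the price of the degree bound. They also limit every approximation algorithm that is analyzed by comparison with the BST. Biniaz~\cite{Biniaz} studied the case $d=2$, and singled out higher dimensions as the more important direction. This paper determines $\beta_K^\infty$ for all $K\geqslant3$.

\subsection{Related work on MST ratios}

The corresponding question for total length goes back to Papadimitriou and Vazirani~\cite{PV}. For degree-2 trees the metric ratio $2$ is tight even in the plane~\cite{Fekete}. For degree-3 trees, Euclidean geometry helps in every dimension. Khuller, Raghavachari, and Young~\cite{KRY} proved the dimension-free bound $5/3$. It was lowered to $1.633$ by Chan~\cite{Chan}, to $1.559$ by Zbarsky~\cite{Zbarsky}, and to $1.514$ by Han, Ismailescu, and Kim~\cite{HIK}. Zbarsky also gave the lower bound $1.447$, using simplices placed in mutually orthogonal subspaces.

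\subsection{Related work on BST ratios}

In any metric space $b_2(P)\leqslant3\,b(P)$, because the cube of a tree has a Hamiltonian path~\cite{Karaganis}. Also $b_3(P)\leqslant2\,b(P)$, by the construction of Ravi~\etal~\cite{Ravi} that arranges the children of each vertex in a path. To our knowledge, no better dimension-free upper bounds have been published.

In the plane, Andersen and Ras~\cite{AR16} proved $\beta_4^2\leqslant\sqrt3$, and Biniaz~\cite{Biniaz} proved $\beta_2^2\geqslant\sqrt7$, $\beta_3^2\leqslant\sqrt3$, and $\beta_4^2\leqslant\sqrt2$. Andersen and Ras~\cite{AR18} extended the path replacement to $\mathbb R^3$, and studied it analytically and experimentally. They also showed that the degree-4 and degree-5 problems in $\mathbb R^3$ are NP-hard to approximate within a factor below $1.0009$. For degree 2, the NP-hardness of Hamiltonicity in hexagonal grid graphs~\cite{Arkin} rules out factors below $\sqrt3$, as noted in~\cite{Biniaz}.

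\subsection{Our contributions}

For $m\geqslant2$ let
\[
s_m=\sqrt{2+\frac{2}{m-1}}
\]
be the edge-length of a regular simplex with $m$ vertices and circumradius 1. Our main result is the following.

\begin{theorem}\label{main-thr}
For every $K\geqslant3$ we have $\beta_K^\infty=s_{K-1}$. Moreover:
\begin{enumerate}
\item[(i)] If $K\geqslant4$, then $\beta_K^d=s_{K-1}$ for all $d\geqslant d_K$, where $d_K\leqslant(2K+1)(K-1)$ and $d_K=K+O(\log K)$.
\item[(ii)] For every integer $h\geqslant1$ and all $d\geqslant 6h+15$, we have $\beta_3^d\geqslant2-(3/4)^{2^h}$.
\end{enumerate}
\end{theorem}

Thus $\beta_3^\infty=2$, $\beta_4^\infty=\sqrt3$, $\beta_5^\infty=\sqrt{8/3}$, and the values decrease to $\sqrt2$. For degree 3, Euclidean space is as bad as a general metric space. This differs both from the planar case and from the problem for total length.

The upper bound, in Section~\ref{upper-section}, is simple. The substance of the theorem is that it cannot be improved, although the natural example, a star with $K+1$ leaves, gives only $s_{K+1}$. The lower bounds are proved in Sections~\ref{lower-K-section} and~\ref{lower-3-section}. For $K=3$ we use an amplification: an arbitrarily small tilt of the edges at the bottom of a tree permits a much larger tilt one level higher, and eventually the tilt is a constant.

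By Theorem~\ref{main-thr}, comparison with the BST cannot yield a dimension-free factor below 2 for degree 3. In Section~\ref{approx-section} we get past this barrier by starting from a different tree.

\begin{theorem}\label{approx-thr}
There is a $1.941$-approximation algorithm for the Euclidean bottleneck degree-3 spanning tree problem, whose running time is polynomial in the input size when the dimension is part of the input.
\end{theorem}

Section~\ref{degree-2-section} shows that for paths, unlike degree-3 trees, the metric bound is not tight. Section~\ref{hardness-section} gives a lower bound for all polynomial-time algorithms.

\begin{theorem}\label{path-thr}
$\beta_2^\infty\leqslant2.99$.
\end{theorem}

\begin{theorem}\label{hard-thr}
For every fixed $K\geqslant3$, it is NP-hard to approximate $b_K(P)$ for $P\subset\mathbb R^K$ within any constant factor less than $s_{K+1}=\sqrt{2+2/K}$.
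\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, the best dimension-free approximation factor therefore lies between $s_{K+1}$ and $s_{K-1}$. In particular, it is $\sqrt2\,\bigl(1+\frac1{2K}\bigr)+O(K^{-2})$.

\section{Preliminaries for the proofs}\label{preliminary-section}

We identify points with vectors, and write $|pq|$ for the distance between $p$ and $q$. For a vertex $v$ of a rooted tree $T$, we denote by $T_v$ the set consisting of $v$ and its descendants. For a graph $F$ and a vertex set $S$, we denote the induced subgraph by $F[S]$.

The first lemma is the classical simplex bound; see Rankin~\cite{Rankin}.

\begin{lemma}\label{simplex-lemma}
Among any $m\geqslant2$ points in a unit ball, some two are at distance at most $s_m$.
\end{lemma}
\begin{proof}
Center the ball at the origin. Then $\sum_{i<j}|x_i-x_j|^2=m\sum_i|x_i|^2-|\sum_ix_i|^2\leqslant m^2$. The average of the $\binom m2$ terms is at most $2m/(m-1)=s_m^2$.
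\end{proof}

\begin{lemma}\label{cap-lemma}
Let $x,y,y'$ lie in a unit ball, and let $\sqrt2\leqslant\alpha<2$. If $|xy|>\alpha$ and $|xy'|>\alpha$, then $|yy'|\leqslant\alpha\sqrt{4-\alpha^2}$.
\end{lemma}
\begin{proof}
Center the ball at the origin and let $c=(\alpha^2-2)/2\geqslant0$. From $|xy|>\alpha$ we get $\langle x,y\rangle<-c$. Hence the unit vector $e=-x/|x|$ satisfies $\langle e,y\rangle>c$, and so $|y-ce|^2\leqslant1-c^2$. The same holds for $y'$. Therefore $|yy'|\leqslant2\sqrt{1-c^2}=\alpha\sqrt{4-\alpha^2}$.
\end{proof}

Both lower bounds in Theorem~\ref{main-thr} rest on one counting argument. Call a rooted spanning tree $T$ of $P$ \emph{$\lambda$-separated} if any two points at distance less than $\lambda$ are either
\begin{itemize}
\item an ancestor and one of its descendants, or
\item two siblings, neither of which is a leaf.
\end{itemize}
Suppose that $T$ is $\lambda$-separated, and that $F$ is a degree-$K$ spanning tree of $P$ with all edges shorter than $\lambda$. For $v\in P$ let $c(v)$ be the number of components of $F[T_v\setminus\{v\}]$. We say that $v$ is \emph{crowded} if $c(v)\geqslant K-1$. The words child, leaf, and root always refer to $T$.

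\begin{lemma}\label{count-lemma}
In this setting the following statements hold.
\begin{enumerate}
\item[(i)] A vertex with $K-1$ children, all of them leaves, is crowded.
\item[(ii)] If $v$ has $m$ children, all of them crowded, then $c(v)\geqslant\lceil m/2\rceil$.
\item[(iii)] If the root has $2K+1$ children, then they are not all crowded.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) holds because $F$ has no edge between two sibling leaves.

For (ii), let $x$ be a child of $v$ and let $n_x\geqslant1$ be the number of components of $F[T_x]$. Since $F$ is acyclic, $x$ has exactly $c(x)+1-n_x\geqslant K-n_x$ neighbors in $F[T_x]$. Thus at most $n_x$ edges of $F$ join $x$ to points outside $T_x$. By separation, an edge of $F$ between the subtrees of two different children must join those children themselves. Each such edge is counted at both ends, so there are at most $\frac12\sum_xn_x$ of them. Consequently
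\[
c(v)\geqslant\sum_xn_x-\frac12\sum_xn_x\geqslant\frac m2 .
\]

For (iii), if all children of the root $r$ were crowded, then (ii) would give $c(r)\geqslant K+1$. But $c(r)$ is the degree of $r$ in $F$.
\end{proof}

\section{Degree-$K$ spanning tree algorithm}\label{upper-section}

Let $K\geqslant3$. We use the path replacement of~\cite{Ravi,KRY} with several paths at each vertex, in the spirit of the three-dimensional algorithms of Andersen and Ras~\cite{AR18}.

\begin{lemma}\label{upper-lemma}
Let $\lambda\geqslant1$ be such that among any $K-1$ points in a unit ball of $\mathbb R^d$, some two are at distance at most $\lambda$. Then $\beta_K^d\leqslant\lambda$, and a corresponding tree can be computed in polynomial time.
\end{lemma}
\begin{proof}
Scale so that $b(P)=1$, and root a BST at any vertex. Process each vertex $v$ as follows. Initially every child of $v$ is a one-vertex path. While there are at least $K-1$ paths, select one endpoint from each. The selected points lie in the unit ball around $v$, so two of them are within distance $\lambda$. Join these two, merging their paths. When at most $K-2$ paths remain, join $v$ to one endpoint of each path.

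This replaces the star formed by $v$ and its children with a tree on the same vertices. Hence the overall result is a spanning tree, and its edges have length at most $\lambda$. A vertex receives at most $K-2$ edges when it is processed, and at most two when its parent is processed.
\end{proof}

Lemmas~\ref{simplex-lemma} and~\ref{upper-lemma} give $\beta_K^\infty\leqslant s_{K-1}$, which is the upper bound in Theorem~\ref{main-thr}. We also get the exact ratio in a range of dimensions below $K$.

\begin{corollary}\label{rankin-cor}
If $(K+1)/2\leqslant d\leqslant K-3$, then $\beta_K^d=\sqrt2$.
\end{corollary}
\begin{proof}
Among any $d+2$ vectors in $\mathbb R^d$, some two have a nonnegative inner product~\cite{Rankin}. Since $K-1\geqslant d+2$, Lemma~\ref{upper-lemma} applies with $\lambda=\sqrt2$. For the lower bound take the origin and $K+1$ of the $2d$ signed coordinate vectors. Any degree-$K$ spanning tree has an edge between two of these vectors.
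\end{proof}

\section{Worst-case ratio for degree at least 4}\label{lower-K-section}

In this section we prove Theorem~\ref{main-thr}(i). Let $K\geqslant4$ and $m=2K+1$. Take two orthogonal subspaces $U$ and $W$, and unit vectors $u_1,\dots,u_m$ in $U$. For each $i$, let $S_i\subset W$ consist of $K-1$ unit vectors that form a regular simplex centered at the origin. The tree $T$ is rooted at the origin, the children of the root are $u_1,\dots,u_m$, and the children of $u_i$ are the leaves $u_i+w$ with $w\in S_i$. Let $P$ be its vertex set. All edges of $T$ have length 1, so $b(P)\leqslant1$.

Sibling leaves are at distance $s_{K-1}$. For $i\neq j$, $w\in S_i$, and $w'\in S_j$ we have
\begin{equation}\label{dist-eq}
|(u_i+w)-u_j|^2=|u_i-u_j|^2+1,\qquad
|(u_i+w)-(u_j+w')|^2=|u_i-u_j|^2+|w-w'|^2 .
\end{equation}
If all these quantities are at least $s_{K-1}^2$, then $T$ is $s_{K-1}$-separated. Parts (i) and (iii) of Lemma~\ref{count-lemma} then exclude a degree-$K$ spanning tree with all edges shorter than $s_{K-1}$. Thus $b_K(P)\geqslant s_{K-1}$. It remains to choose the vectors.

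First take the $u_i$ orthonormal, and place the $S_i$ in mutually orthogonal subspaces of dimension $K-2$. The quantities in~\eqref{dist-eq} are $3$ and $4$, while $s_{K-1}^2\leqslant3$. This construction has dimension $m+m(K-2)=(2K+1)(K-1)$.

For $K\geqslant200$ we can use far fewer dimensions. Here $s_{K-1}^2\leqslant5/2$, so it suffices to have $\langle u_i,u_j\rangle\leqslant1/4$ and $\langle w,w'\rangle\leqslant1/2$ in~\eqref{dist-eq}. For $0\leqslant t<1$, two independent uniformly random unit vectors in $\mathbb R^n$ have inner product greater than $t$ with probability at most $e^{-nt^2/2}$; see~\cite[Lemma~2.2]{Ball}.

Choose the $u_i$ independently at random, with $\dim U=\lceil64\ln m\rceil$. The probability that some pair fails is at most $\binom m2m^{-2}<1$. Let $\dim W=K-2$, and obtain the $S_i$ by applying independent uniformly random orthogonal maps to one simplex. The probability that some pair $w,w'$ from different simplices fails is at most $(mK)^2e^{-(K-2)/8}$, which is less than 1 for $K\geqslant200$. Hence suitable vectors exist in dimension $K-2+\lceil64\ln(2K+1)\rceil$. This proves Theorem~\ref{main-thr}(i).

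\section{Worst-case ratio for degree-3 spanning trees}\label{lower-3-section}

For $K=3$ the orthogonal construction above gives only $\sqrt3$, because a leaf is at that distance from the siblings of its parent. We can increase this distance by tilting the two leaves away from the root, but then they come closer to each other. To approach the ratio 2, the tilt at the leaves must tend to zero.

Our idea is to pass crowdedness up the tree. By Lemma~\ref{count-lemma}(ii), a vertex with three crowded children is itself crowded. Three children can be almost $120^\circ$ apart, so a small tilt inside their subtrees is enough to separate them. In fact, tilting the three children by $t$ requires a tilt of only $\frac32t^2$ one level lower.

\paragraph{The construction.}
Fix $h\geqslant1$ and put
\[
t_j=\frac23\left(\frac34\right)^{2^{h-j}}\qquad(1\leqslant j\leqslant h).
\]
Then $0<t_j\leqslant t_h=\frac12$, and $t_j=\frac32t_{j+1}^2$ for $j<h$.

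The root of $T$ has seven children, which are at \emph{level} $h$. A vertex at level $j\geqslant2$ has three children, at level $j-1$. A vertex at level 1 has two children, which are leaves and have level 0. Number the children of every vertex starting from 1, and call this number the \emph{index} of the child.

Take a 7-dimensional space $U$, and a plane $W_{j,i}$ for every level $j\geqslant1$ and every index $i$ that occurs at that level. Let all these spaces be mutually orthogonal. Their total dimension is $7+14+6(h-1)=6h+15$.

Place the root at the origin, and its children at an orthonormal basis of $U$. For a nonroot vertex $x$, let $u_x$ be the vector from its parent to $x$. If $x$ has level $j\geqslant1$ and index $i$, place its children at the points
\begin{equation}\label{child-eq}
x+t_j\,u_x+\sqrt{1-t_j^2}\;w .
\end{equation}
Here $w$ ranges over three unit vectors of $W_{j,i}$ at mutual angles of $120^\circ$ if $j\geqslant2$, and over two opposite unit vectors of $W_{1,i}$ if $j=1$.

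Let $L_j$ be the sum of all planes of level at most $j$, with $L_0=\{0\}$. Two facts follow from~\eqref{child-eq} by induction, for every vertex $x$ of level $j$:
\begin{enumerate}
\item[(a)] $u_x$ is a unit vector orthogonal to $L_j$;
\item[(b)] every $y\in T_x$ satisfies $y-x\in a\,u_x+L_j$ for some $a\geqslant0$.
\end{enumerate}

\begin{lemma}\label{far-lemma}
Let $x$ and $x'$ be distinct siblings. If $y\in T_x\setminus\{x\}$ and $z\in T_{x'}$, then $|yz|\geqslant2$.
\end{lemma}
\begin{proof}
Let $p$ be the parent of $x$ and $x'$, let $j\geqslant1$ be their level, and let $i\neq i'$ be their indices. Put $t=t_j$ and $\gamma=\langle u_x,u_{x'}\rangle$. If $j=h$ then $\gamma=0$. Otherwise~\eqref{child-eq} gives $\gamma=(3t_{j+1}^2-1)/2$. In both cases $\gamma\leqslant0$.

Let $y_1$ be the child of $x$ with $y\in T_{y_1}$, and write $u_{y_1}=tu_x+\sqrt{1-t^2}\,w$ with $w\in W_{j,i}$. By (b), applied to $y_1$, there is $a\geqslant0$ such that
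\[
y-p\;\in\;\bigl(1+(1+a)t\bigr)u_x+(1+a)\sqrt{1-t^2}\,w+L_{j-1}.
\]
In the same way, or trivially if $z=x'$, there is $a'\geqslant0$ such that
\[
z-p\;\in\;(1+a')u_{x'}+W_{j,i'}+L_{j-1}.
\]
The spaces $\operatorname{span}(u_x,u_{x'})$, $W_{j,i}$, $W_{j,i'}$, and $L_{j-1}$ are mutually orthogonal. Projecting $y-z$ onto the first two of them, and using $\gamma\leqslant0$, we obtain
\begin{align*}
|yz|^2&\geqslant\bigl|\bigl(1+(1+a)t\bigr)u_x-(1+a')u_{x'}\bigr|^2+(1+a)^2(1-t^2)\\
&\geqslant(1+t)^2+1-2(1+t)\gamma+(1-t^2)\\
&=1+(1+t)(2-2\gamma).
\end{align*}
If $j=h$, the last expression is $1+\frac32\cdot2=4$. If $j<h$, put $\tau=t_{j+1}\leqslant\frac12$. The last expression is then
\[
1+3\left(1+\tfrac32\tau^2\right)(1-\tau^2)=4+\tfrac32\tau^2(1-3\tau^2)\geqslant4.\qedhere
\]
\end{proof}

Two sibling leaves are at distance $\lambda=2\sqrt{1-t_1^2}<2$. All the constructed points are distinct: siblings are distinct, a proper descendant of a vertex differs from it in the space used to place its children, and the other pairs are covered by Lemma~\ref{far-lemma}. Let $P$ be this point set. By (a) we have $b(P)\leqslant1$, and by Lemma~\ref{far-lemma} the tree $T$ is $\lambda$-separated.

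Suppose that $P$ has a degree-3 spanning tree with all edges shorter than $\lambda$. By Lemma~\ref{count-lemma}(i), every vertex of level 1 is crowded. By Lemma~\ref{count-lemma}(ii) and induction, so is every vertex of levels $2,\dots,h$. Then all seven children of the root are crowded, contradicting Lemma~\ref{count-lemma}(iii). Therefore
\[
b_3(P)\;\geqslant\;2\sqrt{1-t_1^2}\;\geqslant\;2-2t_1^2\;\geqslant\;2-(3/4)^{2^h}.
\]
This proves Theorem~\ref{main-thr}(ii). Letting $h\to\infty$ gives $\beta_3^\infty=2=s_2$, and completes the proof of Theorem~\ref{main-thr}.

\paragraph{Remark:} For $h=4$ the construction has $659$ points in $\mathbb R^{39}$, and its ratio exceeds $1.995$.

\section{A degree-3 algorithm with factor below 2}\label{approx-section}

In this section we prove Theorem~\ref{approx-thr}. The root in the preceding example has degree 7. We show that the factor 2 can be avoided if the initial tree has degree at most 4.

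Such an initial tree is available. Given a connected graph, the algorithm of F\"urer and Raghavachari~\cite{FR} finds in polynomial time a spanning tree whose maximum degree exceeds the smallest possible by at most one. For each distance $\lambda$ between points of $P$, form the graph of pairs at distance at most $\lambda$, and run this algorithm if the graph is connected. Keep the smallest $\lambda$ for which the output $T$ has degree at most 4. The value $b_3(P)$ has this property, so $\lambda\leqslant b_3(P)$. Theorem~\ref{approx-thr} now follows from the next lemma.

\begin{lemma}
A Euclidean degree-4 tree $T$ with edges of length at most 1 can be transformed, in polynomial time, into a degree-3 tree on the same points with edges of length at most $\alpha=1.941$.
\end{lemma}
\begin{proof}
Call two points \emph{near} if their distance is at most $\alpha$, and \emph{far} otherwise. We use two facts about the neighbors of a vertex of $T$. No three of them are pairwise far, by Lemma~\ref{simplex-lemma}. If two of them are far from a third, then they are within distance $\alpha-1$ of each other. This follows from Lemma~\ref{cap-lemma}, since $\alpha\sqrt{4-\alpha^2}<0.937$.

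Root $T$ at a leaf. For every nonroot vertex $v$, with parent $p$, we construct a tree $F_v$ on $T_v$ and a point $z_v\in T_v$ that satisfy the following inductive hypothesis:
\hyp{the edges of $F_v$ have length at most $\alpha$, we have $|z_vv|\leqslant1$ and $|z_vp|\leqslant\alpha$, and all degrees remain at most 3 after attaching one new edge at $v$ and one new edge at $z_v$.}
We allow $z_v=v$, in which case $v$ must have degree at most 1 in $F_v$.

Let $x_1,\dots,x_k$ be the children of $v$, where $k\leqslant3$, and write $z_i=z_{x_i}$. We connect $v$ and the trees $F_{x_i}$, using each of the two attachments of $F_{x_i}$ at most once. Every edge $vz_i$ has length at most $\alpha$. So does $x_iz_j$ whenever $|x_ix_j|\leqslant\alpha-1$. We relabel the children as needed.

\begin{itemize}
\item $k\leqslant1$. Add $vz_1$ if $k=1$, and set $z_v=v$.

\item $k=2$. If $x_1$ is near $p$, add $vz_1$ and $vz_2$, and set $z_v=x_1$. If both children are far from $p$, then $|x_1x_2|\leqslant\alpha-1$. Add $vz_1$ and $x_1z_2$, and set $z_v=v$.

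\item $k=3$. First suppose that $\{p,x_1,x_2,x_3\}$ splits into two near pairs, say $px_1$ and $x_2x_3$. Add $vz_1$, $vz_2$, and $x_2x_3$, and set $z_v=x_1$.

Otherwise choose a far pair from each of the three splittings. These three pairs intersect one another and do not form a triangle, so they have a common point. This point is far from the other three, which are therefore pairwise within distance $\alpha-1$. If the common point is $p$, add $vz_1$, $x_1z_2$, and $x_2z_3$, and set $z_v=v$. If it is $x_1$, add $vz_1$, $vz_2$, and $x_2z_3$, and set $z_v=x_3$.
\end{itemize}

In every case $F_v$ is a tree. When $z_v=v$, the degree of $v$ is at most 1. In the other cases $v$ has degree 2, and $z_v$ is a child that is near $p$ and whose attachment is still unused. Thus the hypothesis holds. Finally, join the root to its only child.
\end{proof}

\section{Degree-2 spanning tree algorithm}\label{degree-2-section}

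In this section we prove Theorem~\ref{path-thr}, by refining the standard recursion for the cube of a tree. Let $T$ be a rooted BST with $b(P)=1$, and put $\alpha=2.99$. Call $f\in T_v$ an \emph{exit} of $v$ if $T_v$ has a Hamiltonian path from $v$ to $f$ with edges of length at most $\alpha$. We prove by induction that every vertex $v$ has one of two types:
\hyp{{\rm Type A:} $v$ has an exit $f$ with $|fv|\leqslant1$.\\[2pt]
{\rm Type B:} $v$ has exits $f,f'$ with $|fv|,|f'v|\leqslant2$ and $|f+f'-2v|\leqslant2/5$.}
A leaf is its own exit, so it has type A.

Say that $v$ \emph{reaches} a point $y$ if some exit of $v$ is within distance $\alpha$ of $y$. A vertex of type A reaches every point within distance $1.99$. A vertex of type B reaches every point $y$ within distance 2. Indeed, with $v$ as the origin,
\[
\tfrac12\bigl(|y-f|^2+|y-f'|^2\bigr)\leqslant4+4-\langle y,f+f'\rangle\leqslant8.8<\alpha^2 .
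\]

Now let $v$ be a nonleaf vertex, and take it as the origin. Every child reaches $v$. As in the proof of Lemma~\ref{upper-lemma}, partition the children into at most two sequences in which consecutive points are within distance $s_3=\sqrt3$. Consecutive children then reach each other.

Suppose that all children can be ordered as $x_1,\dots,x_k$ so that each reaches the next. Traverse $T_{x_1}$ from $x_1$ to a suitable exit, continue to $x_2$, and so on, finishing at $v$. This shows that $x_1$ is an exit of $v$, so $v$ has type A.

Otherwise there are two sequences, $Q$ and $Q'$, and their last points $a$ and $b$ do not reach each other in either direction. (If $a$ reached $b$, say, we could follow $Q$ by the reverse of $Q'$.) Since $|ab|\leqslant2$, both $a$ and $b$ have type A. Let $f=a+g$ and $f'=b+g'$ be their exits, with $|g|,|g'|\leqslant1$.

Traversing the subtrees of $Q$ in order gives a path from the first point of $Q$ to $f$. Likewise $Q'$ gives a path that ends at $f'$. Join the first points of these two paths by an edge, whose length is at most 2. We get a Hamiltonian path of $T_v\setminus\{v\}$ with ends $f$ and $f'$. Both ends are within distance 2 of $v$, so we can attach $v$ to either one. Hence $f$ and $f'$ are exits of $v$.

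It remains to bound $|f+f'|$. Since $a$ does not reach $b$,
\[
\alpha^2<|a+g-b|^2=3\bigl(|a|^2+|g|^2+|b|^2\bigr)-|g-a|^2-|a+b|^2-|g+b|^2\leqslant9-\tfrac32|g+b|^2 .
\]
The last step uses $|g+b|^2\leqslant2|g-a|^2+2|a+b|^2$. As $9-\alpha^2<0.06$, we get $|g+b|<1/5$. By symmetry $|g'+a|<1/5$. Thus $|f+f'|<2/5$, and $v$ has type B.

In particular the root has an exit, which gives the required Hamiltonian path. This exit is within distance 2 of the root, so for $|P|\geqslant3$ the same bound holds for Hamiltonian cycles.

\section{Proof of Theorem~\ref{hard-thr}}\label{hardness-section}

A hexagonal grid graph is a finite induced subgraph of the graph of the hexagonal tiling. Arkin~\etal~\cite{Arkin} proved that the Hamiltonian cycle problem is NP-complete for these graphs.

The same holds for Hamiltonian paths. To see this, draw the tiling as a brick wall, so that every vertex has two horizontal edges and one vertical edge. We may assume that the given graph has minimum degree at least 2. The leftmost vertex $p$ of its top row then has exactly two neighbors, one below it and one, $q$, to its right. Add the tiling vertices to the left of $p$ and above $q$. Both have degree 1, and the new graph has a Hamiltonian path if and only if the old one has a Hamiltonian cycle.

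Let $H$ be a hexagonal grid graph. As in~\cite{PV,AR18}, we attach leaves to use up the surplus degree. We place the graph and its leaves in the $K$-dimensional analogue of the diamond lattice. Let $e_0,\dots,e_K\in\mathbb R^K$ be unit vectors with pairwise inner products $-1/K$. Let $\Lambda$ be the set of integer vectors $n=(n_0,\dots,n_K)$ with coordinate sum 0 or 1, and represent $n$ by the point $\sum_in_ie_i$. If $m\neq0$ is a difference of two vectors of $\Lambda$, then
\[
\Bigl|\sum_im_ie_i\Bigr|^2=\frac{(K+1)\sum_im_i^2-\bigl(\sum_im_i\bigr)^2}{K}.
\]
Here $|\sum_im_i|\leqslant1$, and $\sum_im_i$ has the same parity as $\sum_im_i^2$. Hence the distance is 1 if $m$ is a signed coordinate vector, and it is at least $\sqrt{2+2/K}=s_{K+1}$ otherwise.

The vectors of $\Lambda$ with $n_3=\dots=n_K=0$, joined when their points are at distance 1, form the graph of the hexagonal tiling. Embed $H$ there. For every vertex $n$ of $H$ and every $i\in\{3,\dots,K\}$, create a leaf by changing $n_i$ to $1$ if the coordinate sum of $n$ is 0, and to $-1$ if it is 1. Let $P$ consist of the points representing the vertices of $H$ and these leaves.

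A leaf is at distance 1 only from the vertex that created it. Indeed, changing one of the coordinates $3,\dots,K$ of a leaf by one gives that vertex or a vector not used in $P$. Changing one of the coordinates $0,1,2$ alters the coordinate sum, whereas all leaves with the same nonzero $n_i$ have the same sum.

Thus a spanning tree of $P$ with all edges shorter than $s_{K+1}$ consists of a spanning tree of $H$ and $K-2$ leaf edges at every vertex of $H$. It has degree at most $K$ exactly when the spanning tree of $H$ is a path. So $b_K(P)=1$ if $H$ has a Hamiltonian path, and $b_K(P)\geqslant s_{K+1}$ otherwise. Rounding the coordinates to rationals preserves any fixed gap smaller than $s_{K+1}$. This proves Theorem~\ref{hard-thr}.

\section{Conclusions}

We have determined the dimension-free bottleneck ratio for every degree bound $K\geqslant3$. For paths we know only that $\sqrt7\leqslant\beta_2^\infty\leqslant2.99$, and our results do not determine the ratios in the plane.

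For large $K$, the ratio $\beta_K^d$ equals $\sqrt2$ when $(K+1)/2\leqslant d\leqslant K-3$, and it equals $s_{K-1}$ from dimension $K+O(\log K)$ on. It would be interesting to know whether this transition takes only a constant number of dimensions. The exact approximation threshold is also open. For degree 3 it lies between $\sqrt{8/3}\approx1.633$ and $1.941$ unless $\mathrm P=\mathrm{NP}$, and so it is strictly smaller than the worst-case ratio.

\end{document}
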